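# Limits of multi-type branching trees: the reducible case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling limits and quenched local limits of size-conditioned Galton–Watson trees with finitely many types, without assuming irreducibility. Up to periodicities, this covers all critical offspring distributions with finite variance and all offspring distributions with finite support. The scaling limits are assembled from segments and from Brownian trees with Poisson–Dirichlet masses. The local limits are mixtures of sin-trees and two-ended trees, with weights that are in general random.

## 1 Introduction

Large multi-type Galton–Watson trees are well understood when each type may descend from every other. In this irreducible case, critical trees rescale to Aldous' Brownian tree [5], see [14, 15]. For local limits at the root see [1, 9, 18, 19]. Stufler [20] described the vicinity of a uniformly selected vertex by multi-type versions of the sin-trees of [4].

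Reducible branching processes are a classical subject [12, 24], and many combinatorial specifications are reducible. To our knowledge, the shape of the conditioned trees is nevertheless known only in special cases. The local limit in [20, Thm. 5] and the scaling limit in [2] concern one critical class of types with subcritical classes attached, the latter under exponential moments. For iterated substitutions of trees into trees, Stufler [22] obtained Brownian trees glued at their roots. For general polynomial systems, Banderier and Drmota [7] determined the asymptotic number of trees and gave examples of non-Gaussian limit laws.

In the present work the dependencies between the types are arbitrary. Under a regularity condition that asks for second moments, we prove that the tree with $n$ vertices converges jointly in the Gromov–Hausdorff–Prokhorov and in the quenched local sense, along arithmetic progressions. See Theorems 1 and 2. The total weight of the trees with $n$ vertices is asymptotic to $cn^{\theta-1}\rho^{-n}$, and only two scales occur.

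- At scale $\sqrt n$, the limit is a finite tree of segments, possibly a single point, on which Brownian trees are grafted. Their masses always follow the Poisson–Dirichlet law $\mathrm{PD}(1/2,\theta)$, see Corollary 1.
- At scale $n$, the limit is a finite tree of segments with Dirichlet masses, possibly carrying atoms.

Each macroscopic piece has a deterministic local limit. The quenched local limit of the whole tree is the mixture of these according to the random masses of the pieces.

We apply this to three settings:

1. Critical reducible Galton–Watson trees with finite variance. See Theorem 3.
2. All offspring distributions with finite support, including derivation trees of context-free grammars. See Theorem 4.
3. Plane trees of bounded degree conditioned on a monadic second-order property. See Corollary 2.

For finite support the exponent $\theta$ is due to [7], and we rederive it along the way. Cutting a tree at the vertices of one type follows [15, 20]. Lemma 5 adapts the dilute regime of Gibbs partitions [21, 22] to a dependent multi-type setting. The distinction between branching and linear classes also appears in [7, 8].

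## Notation

The letters $c,C$ denote positive constants that may change from line to line. We write $\#T$ and $\mathrm H(T)$ for the size and height of a tree, and $\mu[F;E]$ for the integral of $F$ over $E$ under a measure $\mu$. The symbols $o_p$ and $O_p$ have their usual meaning. Sizes tend to infinity within the residue class in which they are attained.

## Index of terminology

| Symbol | Meaning |
|---|---|
| $Z_i(n)$ | Weight of the trees with root type $i$ and size $n$, Section 2.1 |
| $\mathbf T_n$ | The random tree with $n$ vertices, Section 2.1 |
| $p$ | The period, Section 2.2 |
| $\rho$, $y_i$ | Radius of convergence, and values of the generating series there, Section 2.3 |
| $[T]_s$ | The shape of $T$ at scale $s$, Section 2.4 |
| $\mathbf T(i)$ | Galton–Watson tree with root type $i$, Section 3.1 |
| $S_\kappa$, $\nu_\kappa$ | Limit shapes and local limit laws, Lemmas 2, 4, 5 and 6 |

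## 2 Basic definitions

### 2.1 Weighted multi-type trees

Let $\mathfrak G$ be a finite set of types. For each type $i$ and finite word $w$ over $\mathfrak G$ we are given a weight $\omega_i(w)\ge0$. The weight $\omega(T)$ of a finite $\mathfrak G$-type plane tree is the product over its vertices of $\omega_i(w)$, where $i$ is the type of the vertex and $w$ lists the types of its children. We only consider trees of positive weight. Types that are not the root type of such a tree are discarded, along with the words containing them.

Let $Z_i(n)$ be the total weight of the trees with root type $i$ and $n$ vertices. We fix a root type $o$ and draw $\mathbf T_n$ among the trees counted by $Z_o(n)$, with probability proportional to its weight. If the $\omega_i$ are probability distributions, this is a Galton–Watson tree conditioned on its size.

A *context* from $i$ to $j$ is a tree with root type $i$ and a distinguished leaf of type $j$, the *tip*, which counts towards neither weight nor size. Its *spine* is the path from the root to the tip. A *loop* at $i$ is a context from $i$ to $i$ of positive size. We say $i$ *leads to* $j$ if there is a context from $i$ to $j$. A *class* is a maximal set of types that all lead to each other.

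### 2.2 Periods

For each type that has loops, take the greatest common divisor of their sizes. Let $p$ be the least common multiple of these numbers. We fix a residue $a$ such that $Z_o(n)>0$ for infinitely many $n\in a+p\mathbb Z$, and let $n\to\infty$ in this progression.

We refine the type of each vertex by recording the size of its fringe subtree modulo $p$. This is a weight-preserving bijection. The new root type is $(o,a)$, and we keep only the refined types that occur in trees with this root type.

The loops at a refined type $(i,r)$ are the loops at $i$ whose size is divisible by $p$. Loop sizes form a semigroup, so all large multiples of $p$ occur. From now on "type" means refined type. Thus $o$ leads to all types, and:

**(P)** The sizes of the trees with a given root type lie in a single residue class modulo $p$. If a type has loops, their sizes have greatest common divisor $p$.

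### 2.3 Regular weights

Set $Y_i(x)=\sum_nZ_i(n)x^n$ and let $\rho$ be the radius of convergence of $Y_o$. Every $Y_i$ has radius at least $\rho$, since $o$ leads to $i$. We call $i$ *convergent* if $y_i:=Y_i(\rho)<\infty$, and *divergent* otherwise. Convergent types lead only to convergent types.

The weights are *regular* if the following hold.

- **(R1)** $0<\rho<\infty$ and $\sum_n nZ_o(n)\rho^n=\infty$.
- **(R2)** The number of divergent letters in a word of positive weight is bounded.
- **(R3)** For each type $i$ we have $\sum_w\omega_i(w)|w|^2\prod_j y_j<\infty$, where $j$ runs over the convergent letters of $w$, with multiplicity.

Section 4 shows that this holds in the settings listed in the introduction.

### 2.4 Shapes

Let $\mathfrak X$ be the space of locally finite $\mathfrak G$-type plane trees with a marked vertex, which may have infinitely many ancestors. A sequence converges if, for each $r$, the ball of radius $r$ around the marked vertex stabilises, including types, order and directions of edges. Convergence of extended fringe subtrees as in [20] implies convergence in $\mathfrak X$. For a finite tree $T$ we let $P_T$ be the law of $T$ marked at a uniform vertex.

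A *shape* is a pair $(\mathcal T,\Pi)$. Here $\mathcal T$ is a compact metric probability space with two distinguished points, root and tip, and $\Pi$ is a probability measure on $\mathfrak X$. We use the product of the two-pointed Gromov–Hausdorff–Prokhorov topology and the weak topology.

For a finite tree or context $T$, the shape $[T]_s$ consists of $T$ with the uniform measure and distances divided by $s$, together with $P_T$. For a tree, the tip is taken to be the root.

Given shapes $(\mathcal T_i,\Pi_i)$ and masses $x_i$ with sum one, we *graft* them on a base space of mass zero as follows. The distances in $\mathcal T_i$ are multiplied by $\sqrt{x_i}$, its measure is multiplied by $x_i$, and its root is identified with a prescribed point of the base. The second component is $\sum_ix_i\Pi_i$.

If $P_{U_n}$ converges in distribution for random trees $U_n$ of size $n$, then the largest ball of radius $r$ in $U_n$ has $o_p(n)$ vertices. Indeed, each vertex of a ball with $\delta n$ vertices has $\delta n$ vertices within distance $2r$. Hence gluing something to one vertex of $U_n$ changes only $o_p(n)$ of its balls of radius $r$.

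### 2.5 Poisson–Dirichlet masses

For $0<\alpha<1$, let $g_t$ be the density at time $t$ of the driftless subordinator with Lévy measure $x^{-1-\alpha}\,dx$. For $b>-1$, let $L$ have density proportional to
$$t^{b-1}g_t(1),\qquad t>0. \tag{1}$$
Given $L=t$, let $x_1>x_2>\dots$ be the jumps on $[0,t]$ of the subordinator conditioned to equal $1$ at time $t$. Then $(x_i)$ has the two-parameter Poisson–Dirichlet law $\mathrm{PD}(\alpha,\alpha b)$, see [17] and [16, Ch. 4]. We interpret $\mathrm{PD}(1/2,-1/2)$ as a single mass $1$.

## 3 Reducible multi-type trees

Throughout this section the weights are regular. Multiplying each $\omega_i$ by $\rho$ does not change $\mathbf T_n$, so in the proofs we assume $\rho=1$.

We call a finite measure on finite trees *light* if the number of vertices has a finite second moment and the mean number of vertices at height $g$ decays exponentially in $g$. The height then has exponential moments.

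We use three standard facts, see [6, Ch. V] and [15].

- A Galton–Watson tree with finite second moments is light if its mean matrix has spectral radius less than one.
- Deleting an index from an irreducible non-negative matrix strictly lowers its spectral radius.
- If such a matrix has spectral radius one, the first-return paths to any index have total weight one.

### 3.1 Convergent types

For a convergent type $i$, let $\mathbf T(i)$ have law $\omega/y_i$. This is an almost surely finite Galton–Watson tree with offspring law $\omega_i(w)\prod_{j\in w}y_j/y_i$, which has finite second moments by (R3).

The restriction of the mean matrix to a class therefore has spectral radius at most one. The class and its types are *critical* if it equals one, and *subcritical* otherwise. The *level* of $i$ is the largest number of critical classes on a line of descent starting from $i$. If $i$ has level zero, then $\mathbf T(i)$ is light.

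Fix a convergent type $\kappa$ with class $\mathcal C$. A *slot* of $\mathbf T(\kappa)$ is a vertex whose parent has its type in $\mathcal C$, and whose own type lies outside $\mathcal C$ and has positive level. Removing the strict descendants of all slots leaves the *core*. Given the core, the slots carry independent copies of the trees $\mathbf T(j)$.

If $\mathcal C$ is subcritical, the core is light. If $\mathcal C$ is critical, we cut the core at its vertices of type $\kappa$ into *blobs*. These vertices form a monotype Galton–Watson tree $\tau$, whose size we call $K$. Its offspring number $\xi$ has mean one and variance $\sigma^2\in(0,\infty)$. In depth-first order, the blobs are the first $K$ terms of an i.i.d. sequence $B_1,B_2,\dots$ of light trees. We call this a *critical core*.

### 3.2 Divergent types

**Lemma 1.** *Let $\mathcal C$ be a class of divergent types. If a vertex and one of its children have their types in $\mathcal C$, then all its other children are convergent. Let $M(i,j)$, for $i,j\in\mathcal C$, be the total weight of the contexts from $i$ to $j$ whose spine has length one. Then $M$ is finite and has spectral radius at most one.*

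*Proof.* If the first claim fails, some loop at a type $i\in\mathcal C$ has a vertex of divergent type $j$ off its spine. Replacing the fringe subtree there by an arbitrary tree gives a family of loops with generating series $\Lambda(x)=cx^sY_j(x)$.

Concatenating any number of these loops and inserting a fixed tree at the tip produces distinct trees. Hence $Y_i(x)\ge cx^{s'}\sum_k\Lambda(x)^k$. As $\Lambda(x)\ge1$ for some $x<1$, this contradicts the fact that $Y_i$ has radius at least one.

The matrix $M$ is finite by (R3). Let $M(x)$ be defined with an additional factor $x$ per vertex. The same argument gives $\sum_kM(x)^k(i,i)<\infty$ for $x<1$. Now let $x\uparrow1$. ∎

We call $\mathcal C$ and its types *polar* if $M$ has spectral radius one. A *chain* at a polar type $\kappa$ is a context from $\kappa$ to $\kappa$. It is a concatenation of $K\ge0$ *primitive* loops, meaning loops with no type $\kappa$ in the interior of the spine. The primitive loops have total weight one. So each value of $K$ has weight one, and given $K$ the loops are i.i.d.

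The *slots* of a chain are the children of spine vertices that lie off the spine and have positive level. The core is defined as before, and a *blob* is a primitive loop with the strict descendants of its slots removed. Blobs are light, by (R3) and because $M$ has spectral radius less than one on $\mathcal C\setminus\{\kappa\}$. The *level* of $\kappa$ is the largest level of a possible slot, or zero if there is none.

All these constructions are *schemes* of the following form. We are given a measure $\mu$ on cores, and fill each slot of type $j$ with an independent copy of $\mathbf T(j)$. The sizes obtained lie in one residue class modulo $p$. Let $Z(n)$ be the measure of the outcomes of size $n$, and let $U_n$ be the outcome conditioned on this size. The scheme is *good, with index $\theta$ and shape $S$,* if
$$Z(n)\sim cn^{\theta-1},\qquad [U_n]_{\sqrt n}\xrightarrow{d}S,\qquad \mathbb E[\mathrm H(U_n)^4]=O(n^2). \tag{2}$$
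A convergent type $j$ is good if $\mathbf T(j)$ is. We then write $c_j$ and $S_j$ for its constant and shape.

### 3.3 Critical types of level one

Let $\kappa$ be critical of level one, so that there are no slots. Let $X$ count the vertices of a blob other than its non-root vertices of type $\kappa$, and set $m=\mathbb E[X]$. Let $h$ be the expected sum of the heights of the non-root vertices of type $\kappa$ in a blob.

We let $\nu_\kappa$ be the law of the sin-tree $\hat{\mathbf T}(\kappa,\eta)$ of [20, Thm. 3]. Its marked vertex is uniform in a blob biased by $X$. Above this blob lies an infinite line of independent blobs biased by $\xi$, and all remaining leaves of type $\kappa$ carry independent copies of $\mathbf T(\kappa)$. Let $\mathcal T_{\mathbf e}$ be the Brownian tree coded by the standard excursion $\mathbf e$.

**Lemma 2.** *The type $\kappa$ is good, with index $-1/2$ and shape*
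$$S_\kappa=\Big(\frac{2h}{\sigma\sqrt m}\,\mathcal T_{\mathbf e},\ \nu_\kappa\Big).$$

*Proof.* We have $\#\mathbf T(\kappa)=X_1+\dots+X_K$. By (P), the support of this variable has span $p$. Hence [20, Lem. 3], applied to the sesqui-type tree with offspring $(\xi,X-1)$, gives
$$\mathbb P(\#\mathbf T(\kappa)=n)\sim p\sqrt{\frac{m}{2\pi\sigma^2}}\,n^{-3/2}, \tag{3}$$
and $K=n/m+O_p(\sqrt n)$ conditionally on this event. That lemma assumes that $(\xi,X)$ is not supported on a line. If it is, the size is an affine function of $K$, and both claims follow from the classical formula for $\mathbb P(K=k)$.

We now condition on the size being $n$. Call an event *overwhelming* if it fails with probability $O(n^{-A})$ for every $A$. By (3), overwhelming events remain so under the conditioning.

*The local limit.* Let $f\ge0$ be an integrable function of a blob and let $\delta>0$. By truncation and Hoeffding's inequality, it is overwhelming that $\sum_{i\in I}f(B_i)\ge|I|\,\mathbb E[f]-\delta n$ for all intervals $I\subset[1,n]$. For $0\le f\le X$, apply this to $f$ and to $X-f$. Since $\sum_{i\le K}X_i=n=mK+o_p(n)$, the lower bounds are asymptotically equalities:
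$$\max_{k\le K}\Big|\sum_{i\le k}f(B_i)-k\,\mathbb E[f]\Big|=o_p(n). \tag{4}$$
In particular, for every other type $j$, the ratio of the numbers of vertices of types $j$ and $\kappa$ converges to the mean number of type $j$ vertices in a blob. Also $K$ is of order $n$, and the conditioning event has subexponential probability. These are the hypotheses of [20, Thm. 3], which yields $P_{U_n}\to\nu_\kappa$ in probability.

*The tree of blobs.* By (4), the empirical law of $\xi_1,\dots,\xi_K$ converges to the law of $\xi$. The cycle lemma gives, before conditioning,
$$\mathbb E\Big[\sum_{i\le K}\xi_i^2\mathbf 1_{\xi_i>A};\,K=k,\ \#\mathbf T(\kappa)=n\Big]\le\mathbb E[\xi^2;\xi>A]\ \sup_z\mathbb P\Big(\sum_{i=2}^k(\xi_i,X_i)=z\Big).$$
The supremum is $O(1/k)$ if $(\xi,X)$ is not supported on a line. Otherwise it is $O(k^{-1/2})$, and only one value of $k$ is possible.

Sum over $|k-n/m|\le A'\sqrt n$ and divide by (3). The result is at most $C_{A'}\,n\,\mathbb E[\xi^2;\xi>A]$. Hence the empirical second moment of the $\xi_i$ converges too, and $\max_i\xi_i=o_p(\sqrt n)$.

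Given the multiset of blobs, $\tau$ is uniform among the plane trees with its degree counts. The three properties just shown are the hypotheses of the theorem of Broutin and Marckert [10]. It states that the height process of $\tau$, multiplied by $\sigma/(2\sqrt K)$, converges to $\mathbf e$.

*Distances.* It is overwhelming that $B_1,\dots,B_n$ have height at most $\log^2n$. Before conditioning, consider the expected number of vertices in generation $g$ of $\tau$ whose height in $\mathbf T(\kappa)$ differs from $hg$ by more than $\delta g+\log^2n$. As $\mathbb E[\xi]=1$, it equals the probability of this deviation for a $g$-step random walk. The steps are distributed like the height of a marked non-root vertex of type $\kappa$ in a blob biased by $\xi$. They have mean $h$ and exponential moments, because blobs are light. Summing over $g\le n$, it is overwhelming that no such vertex exists.

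Consequently, the distance between vertices in the blobs $i$ and $i'$ is $h\,d_\tau(i,i')+o_p(\sqrt n)$, uniformly. By (4) with $f=X$, mass accumulates linearly along the depth-first order. This proves the convergence of shapes.

*Heights.* It is overwhelming that $\mathrm H(U_n)\le(h+1)\mathrm H(\tau)+2\log^2n$, and that either $K\le\sqrt n$ or $\tau$ has at least $cK$ leaves. By [3], a uniform tree with $K$ vertices and prescribed degrees, of which at least $cK$ differ from one, has height exceeding $x\sqrt K$ with probability at most $Ce^{-c'x^2}$. The constants depend only on $c$. This gives the moment bound. ∎

### 3.4 Filling the slots

Consider a scheme in which slots occur. Assume that each slot type $j$ is good with index $-2^{-\ell_j}$, where $\ell_j\ge1$ is its level. Set
$$\alpha=\min_j2^{-\ell_j}\le1/2,$$
and call the types attaining the minimum *heavy*.

For a given core, let $N_j$, $N$ and $N_*$ count the slots of type $j$, all slots, and heavy slots. Let $R$ be the size of the core without its slots, and let $\Sigma$ be the total size of the trees inserted. Thus
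$$Z(n)=\mu\big[\mathbb P(\Sigma=n-R\mid\text{core})\big].$$

**Lemma 3.** *The following estimates hold for deterministic cores.*

1. *$\mathbb P(\Sigma=r)\le CNr^{-1-\alpha}$ for $r\ge1$.*
2. *$\mathbb P(\Sigma=r)\le CN_*^{-1/\alpha}\exp(-cN_*n^{-\alpha})$ for $r\le n$ and $N_*\ge1$.*
3. *Suppose $N=O(n^\alpha)$ and $p^{-1}n^{-\alpha}\sum_{j\text{ heavy}}N_jc_j\to t>0$. Then $n\mathbb P(\Sigma=r)=pg_t(r/n)+o(1)$, uniformly for $r$ in the residue class of $\Sigma$.*

*Proof.* Let $\Sigma_j$ be the contribution of the slots of type $j$, and set $\alpha_j=2^{-\ell_j}$. It is a sum of $N_j$ i.i.d. lattice variables with point probabilities asymptotic to $c_jr^{-1-\alpha_j}$. Gnedenko's local limit theorem [13] applies, and gives $\sup_r\mathbb P(\Sigma_j=r)\le CN_j^{-1/\alpha_j}$.

By Doney's theorem [11, Thm. A], $\mathbb P(\Sigma_j=r)\sim N_jc_jr^{-1-\alpha_j}$ uniformly as $r/N_j^{1/\alpha_j}\to\infty$. The two estimates together give $\mathbb P(\Sigma_j=r)\le CN_jr^{-1-\alpha_j}$ for all $r$. If $\Sigma=r$, then some $\Sigma_j$ is at least $r/|\mathfrak G|$. Conditioning on the other sums proves the first claim.

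For the second claim, choose a heavy type with $N_j\ge N_*/|\mathfrak G|$ and split its slots into two halves. Apply the bound on point probabilities to one half. Each summand of the other half must be at most $n$, which has probability at most $1-cn^{-\alpha}$.

For the third claim we may pass to a subsequence along which each $N_j/n^\alpha$ converges. Apply the local limit theorem to one heavy type for which the limit is positive. After division by $n$, the other heavy sums converge in distribution to independent stable variables, and the remaining sums tend to zero. The claim follows by convolution, since stable densities are bounded and uniformly continuous. ∎

**Lemma 4.** *If $\mu$ is light, the scheme is good with index $-\alpha$. Its shape is $S_J$, where $J$ is a random heavy type with $\mathbb P(J=j)$ proportional to $\mu[N_j]c_j$.*

*Proof.* Cores with $R>n/2$ have mass $O(n^{-2})$. For a fixed core, Lemma 3(1) shows that the outcomes in which two slots receive more than $A$ vertices contribute $O(A^{-\alpha}n^{-1-\alpha})$. Hence
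$$n^{1+\alpha}\,\mathbb P(\Sigma=n-R)\to\sum_{j\text{ heavy}}N_jc_j,$$
and this limit comes from the outcomes in which one heavy slot receives all but $O_p(1)$ vertices. Lemma 3(1) also allows dominated convergence over the cores with $R\le n/2$. This proves the first two statements in (2).

Given their sizes $n_i$, the inserted trees $T_i$ are independent conditioned trees. Hence
$$\mathbb E\Big[\sum_i\mathrm H(T_i)^4\ \Big|\ \text{core and sizes}\Big]\le C\sum_in_i^2\le Cn^2. \tag{5}$$
Cores of height greater than $\sqrt n$ have mass $O(e^{-c\sqrt n})$. This proves the third statement. ∎

We turn to critical cores, for which we set $b=-1/2$, and to chains, for which we set $b=1$. Let $\lambda_j$ be the mean number of slots of type $j$ in a blob, and set
$$\gamma=\frac1p\sum_{j\text{ heavy}}\lambda_jc_j,\qquad q_j=\frac{\lambda_jc_j}{p\gamma}\quad(j\text{ heavy}).$$
For chains, $h$ denotes the mean length of the spine of a blob.

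**Lemma 5.** *In both cases the scheme is good with index $\alpha b$. Its shape is obtained as follows. Take $L$ and $(x_i)$ as in Section 2.5, and i.i.d. types $J_i$ with law $q$. Graft independent copies of the shapes $S_{J_i}$, with masses $x_i$, on the following base.*

- *For a chain with $\alpha=1/2$, the base is a segment of length $hL/\gamma$ from the root to the tip. The grafting points are independent and uniform.*
- *In all other cases, the base is a single point.*

The resulting space is compact. Indeed, by (2) and Fatou's lemma the heights $H_i$ of the grafted shapes have bounded fourth moments, so $\sum_ix_i^2H_i^4<\infty$ almost surely.

*Proof. Step 1: the number of blobs.* For chains we have $\mu(K=k)=1$. For critical cores we have $\mu(K\ge k)\sim ck^{-1/2}$. In both cases there is a constant $c_0>0$ with
$$n^{-\alpha b}\mu(K/n^\alpha\in du)\to c_0u^{b-1}\,du \tag{6}$$
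vaguely on $(0,\infty)$. Call a set of cores *negligible* if it contributes $o(n^{\alpha b-1})$ to $Z(n)$.

By Chebyshev's inequality, the cores with $K\le n^\alpha$ and $R>n/2$ have mass $O(n^{\alpha-2})$ in the critical case and $O(n^{2\alpha-2})$ for chains. They are negligible because $\alpha\le1/2$. Wald's identity gives $\mu[N;K\le k]=O(k^{1+b})$. By Lemma 3(1), the cores with $K\le\varepsilon n^\alpha$ therefore contribute at most $(C\varepsilon^{1+b}+o(1))n^{\alpha b-1}$.

For a small constant $c$, the cores with $K\ge\varepsilon n^\alpha$ and $N_*<cK$ have mass exponentially small in $n^\alpha$, by the Chernoff bound for lower tails. For the other cores with $K\ge\varepsilon n^\alpha$, Lemma 3(2) gives
$$\mathbb P(\Sigma=n-R\mid\text{core})\le CK^{-1/\alpha}\exp(-cK/n^\alpha). \tag{7}$$
This has two consequences.

- For $A\ge1$, the cores with $K\ge An^\alpha$ contribute at most $(Ce^{-cA}+o(1))n^{\alpha b-1}$. This remains true if they are counted with an additional factor $(K/n^\alpha)^4$.
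- In the range $\varepsilon n^\alpha\le K\le An^\alpha$, every set of cores of mass $o(n^{\alpha b})$ is negligible.

Call a core in this range *typical* if its blobs have height at most $\log^2n$, and if the following holds for all $k\le K$. The sums over $B_1,\dots,B_k$ of the sizes, of the numbers of slots of each type and, for chains, of the spine lengths lie within $n^\alpha/\log n$ of $k$ times their means.

By Kolmogorov's maximal inequality, the atypical cores have mass $O(n^{-\alpha}\log^2n)$ in the critical case and $O(\log^2n)$ for chains. So they are negligible. Lemma 3(3) applies to typical cores, with $t=\gamma K/n^\alpha$. Using (6), and then letting $\varepsilon\to0$ and $A\to\infty$, we obtain
$$Z(n)\sim pc_0\,n^{\alpha b-1}\int_0^\infty u^{b-1}g_{\gamma u}(1)\,du.$$
The same computation shows that in $U_n$ the variable $\gamma K/n^\alpha$ converges in distribution to $L$.

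*Step 2: the sizes of the inserted trees.* Fix typical cores with $\gamma K/n^\alpha\to t$, and condition on the total size being $n$. To each slot associate a point $(u,j,x)$. Here $uK$ is the index of its blob, $j$ is its type, and $xn$ is the size of its tree.

The probability that $r$ given slots receive given sizes is a product of $r$ point probabilities and one point probability for the sum over the other slots, divided by $\mathbb P(\Sigma=n-R)$. Apply (2) to the first $r$ factors and Lemma 3(3) to the other two, and use typicality to sum over the slots. For every $\varepsilon>0$, the $r$th factorial moment measure of the points with $x>\varepsilon$ converges to
$$\frac{g_t(1-x_1-\dots-x_r)}{g_t(1)}\prod_{i=1}^r t\,q_{j_i}\,x_i^{-1-\alpha}\,du_i\,dx_i,$$
with $q_j=0$ for types that are not heavy.

By the Mecke formula, these are the factorial moment measures of the jumps of the conditioned subordinator in Section 2.5, marked with independent uniform positions and independent types of law $q$. At most $1/\varepsilon$ points have $x>\varepsilon$, so the point processes converge in distribution. The limiting jumps sum to one. Hence the proportion of vertices outside the trees of size greater than $\varepsilon n$ tends to zero in probability, as $n\to\infty$ and then $\varepsilon\to0$.

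*Step 3: the shape.* Given their sizes, the inserted trees are independent. Those of size greater than $\varepsilon n$ converge by (2). As in (5), the probability that one of the others has height greater than $\delta\sqrt n$ is at most $C\varepsilon/\delta^4$. It remains to identify the limit of the core.

- If $\alpha\le1/4$, a typical core has $O(n^{1/4})$ vertices and collapses to a point.
- If $\alpha=1/2$ and the core is critical, Kolmogorov's survival estimate gives $\mu(\mathrm H(\tau)>n^{1/3})=O(n^{-1/3})=o(n^{\alpha b})$. So we may assume that the core has height $O(n^{1/3}\log^2n)$, and it collapses again.
- If $\alpha=1/2$ and the core is a chain, it lies within distance $\log^2n$ of its spine. The blob with index $k$ starts at height $hk+o(\sqrt n)$. So the core converges to a segment of length $hL/\gamma$, and Step 2 gives uniform grafting points.

This proves convergence of the metric spaces. Joint convergence of $P_{U_n}$ follows from the end of Step 2 and the observation at the end of Section 2.4.

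*Step 4: heights.* The height of the core is at most $\sum_{k\le K}\mathrm H(B_k)$, and the summands have exponential moments. Outside a set of mass exponentially small in $n^\alpha$, it is therefore at most $C\max(K,n^\alpha)$. By Step 1, the fourth moment of $K$ in $U_n$ is $O(n^{4\alpha})=O(n^2)$. Together with (5), this completes the proof. ∎

### 3.5 Convergent root types

**Theorem 1.** *Suppose that the weights are regular and that the root type $o$ is convergent, with level $\ell$. Then $\ell\ge1$, and with $\theta=-2^{-\ell}$ we have*
$$Z_o(n)\sim cn^{\theta-1}\rho^{-n}\qquad\text{and}\qquad[\mathbf T_n]_{\sqrt n}\xrightarrow{d}S_o.$$
*The shapes of the convergent types of positive level are given recursively: by Lemma 2 for critical types of level one, by Lemma 5 for critical types of higher level, and by Lemma 4 for subcritical types.*

*In particular, $S_o=(\mathcal T,\sum_\kappa M_\kappa\nu_\kappa)$. Here $\mathcal T$ consists of rescaled Brownian trees glued at their roots, each associated with a critical type $\kappa$ of level one, and $M_\kappa$ is the total mass of those associated with $\kappa$.*

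*Proof.* A type of level zero has finite mean size, so $\ell\ge1$ by (R1). We show that each convergent type $\kappa$ of level $k\ge1$ is good with index $-2^{-k}$. We may assume this for all types of positive level outside the class of $\kappa$ to which $\kappa$ leads.

If $\kappa$ is subcritical, its heavy slots have level $k$, and Lemma 4 applies. If it is critical and $k=1$, Lemma 2 applies. If it is critical and $k\ge2$, its heavy slots have level $k-1$, and Lemma 5 gives the index $-\frac12\cdot2^{-(k-1)}$. ∎

### 3.6 Divergent root types

By Lemma 5 and the induction just completed, chains at a polar type $\kappa$ of level $\ell\ge1$ form a good scheme with index $2^{-\ell}$. We denote its shape by $S_\kappa$.

For a polar type $\kappa$ of level zero, let $m$ and $h$ be the mean size and mean spine length of a primitive loop. Concatenate a two-sided sequence of independent primitive loops, where the one at the origin is biased by its size. Mark a uniform non-tip vertex of that loop. We let $\nu_\kappa$ be the law of this two-ended tree.

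**Lemma 6.** *For chains at a polar type $\kappa$ of level zero we have $Z(n)\to p/m$ and $[U_n]_n\xrightarrow{d}S_\kappa$. Here $S_\kappa$ consists of a segment of length $h/m$ from root to tip with the uniform measure, and the law $\nu_\kappa$.*

*Proof.* The quantity $Z(n)$ is the probability that the sizes of i.i.d. primitive loops have a renewal at $n$. By (P) and the renewal theorem it tends to $p/m$. So conditioning on this event preserves convergence in probability.

The law of large numbers for sizes and spine lengths gives the segment, since the largest of the first $n$ loops has size $o_p(n)$. A ball of radius $r$ is determined by $2r+3$ consecutive loops, so the ergodic theorem gives $P_{U_n}\to\nu_\kappa$. ∎

Now suppose that $o$ is divergent. By Lemma 1, the divergent vertices of a tree split into *runs*, which are maximal paths with types in one class. Only the last vertex of a run has children that start further runs.

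The *pattern* of the tree is the plane tree of its runs, each labelled by its first and last type. By (R2), and because the classes are partially ordered, there are finitely many patterns. If the polar runs of a pattern $\pi$ start at types $\kappa_1,\dots,\kappa_r$ with levels $\ell_1,\dots,\ell_r$, we set
$$\theta_i=2^{-\ell_i},\qquad\theta(\pi)=\theta_1+\dots+\theta_r.$$

For $r\ge1$ we define a shape $S_\pi$. Take independent copies of $S_{\kappa_1},\dots,S_{\kappa_r}$ and an independent $\mathrm{Dirichlet}(\theta_1,\dots,\theta_r)$ vector $(x_i)$. Give the $i$th copy mass $x_i$, and mix the second components with these weights.

- If all $\ell_i\ge1$, multiply the distances in the $i$th copy by $\sqrt{x_i}$.
- Otherwise, multiply them by $x_i$ if $\ell_i=0$, and collapse the copy to an atom if $\ell_i\ge1$.

Finally, identify the root of each copy with the tip of the copy for its nearest polar ancestor in $\pi$, or with a common root if there is none.

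**Theorem 2.** *Suppose that the weights are regular and that $o$ is divergent. Then $\theta:=\max_\pi\theta(\pi)$ is positive and $Z_o(n)\sim cn^{\theta-1}\rho^{-n}$. Set $s_n=n$ if $\mathbf T_n$ has a polar run of level zero, and $s_n=\sqrt n$ otherwise. The pattern of $\mathbf T_n$ converges in distribution to a random pattern $\boldsymbol\pi$ with $\theta(\boldsymbol\pi)=\theta$, and jointly*
$$[\mathbf T_n]_{s_n}\xrightarrow{d}S_{\boldsymbol\pi}.$$

*Proof.* A tree with a given pattern is specified by two choices for each run. The first is a context from its first to its last type. The second is the offspring word of its last vertex, with prescribed divergent letters, together with trees at the convergent letters. For a polar run we split the context at the last spine vertex that has the first type. This gives a chain and a remainder. Weights multiply and sizes add over all these factors.

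Each factor other than a chain is a scheme with a light core. This follows from (R3), and from the fact that $M$ has spectral radius less than one on a non-polar class and on a polar class with one type deleted. So its weight sequence $W(n)$ is summable and $O(n^{-1-\beta})$ for some $\beta>0$. If it has slots this is the estimate of Lemma 4, and otherwise it follows from the second moment of the core.

Patterns without polar runs thus have finite total weight, and their weight sequences are $O(n^{-1-\beta})$. Since $y_o=\infty$, some pattern has a polar run, and $\theta>0$.

Fix a pattern with $r\ge1$ polar runs. The weight sequence of its $i$th chain is asymptotic to a constant multiple of $n^{\theta_i-1}$, by Lemmas 5 and 6. By Riemann sums, the convolution $V$ of these sequences satisfies $V(n)\sim cn^{\theta(\pi)-1}$, and the proportions of the sizes converge to the Dirichlet law.

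In a further convolution $\sum_kW(k)V(n-k)$, the terms with $k>n/2$ sum to $O(n^{\theta(\pi)-1-\beta})$. Dominated convergence applies to the other terms. Hence the pattern has weight asymptotic to $c_\pi n^{\theta(\pi)-1}$ with $c_\pi>0$, and all factors other than chains have size $O_p(1)$.

Given their sizes, the chains are independent and converge by Lemmas 5 and 6. Those of positive level have height $O_p(\sqrt n)$, so they collapse at scale $n$. Using the end of Section 2.4 for the second component, we obtain the limit $S_\pi$ conditionally on the pattern. Finally, $\boldsymbol\pi$ is drawn among the patterns with $\theta(\pi)=\theta$ with probability proportional to $c_\pi$. ∎

The local limit is again of the form $\sum_\kappa M_\kappa\nu_\kappa$. Now $\kappa$ ranges over the critical types of level one and the polar types of level zero.

**Corollary 1.** *In Theorem 1, and in Theorem 2 conditionally on any pattern for which the scale is $\sqrt n$, the ranked masses of the Brownian trees in the limit have law $\mathrm{PD}(1/2,\theta)$.*

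*Proof.* We first check this for each good scheme, with $\theta$ its index. It is clear in Lemma 2 and preserved by Lemma 4. In Lemma 5 it is immediate if $\alpha=1/2$. If $\alpha<1/2$, then by induction each mass of a $\mathrm{PD}(\alpha,\alpha b)$ sequence is split by an independent $\mathrm{PD}(1/2,-\alpha)$ sequence. By Pitman's fragmentation theorem [16, Thm. 5.23], the result has law $\mathrm{PD}(1/2,\alpha b)$.

For $\theta>0$, the law $\mathrm{PD}(1/2,\theta)$ is that of the normalised jumps of a tempered stable subordinator up to an independent $\mathrm{Gamma}(2\theta)$ time. Their sum is $\mathrm{Gamma}(\theta)$-distributed and independent of the normalised jumps [17, Prop. 21]. Concatenating independent subordinators shows that merging independent $\mathrm{PD}(1/2,\theta_i)$ sequences with Dirichlet weights gives $\mathrm{PD}(1/2,\sum_i\theta_i)$. ∎

## 4 Applications

### 4.1 Critical reducible Galton–Watson trees

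**Theorem 3.** *Let $\mathbf T$ be an almost surely finite Galton–Watson tree with finitely many types, whose offspring numbers have finite second moments. Suppose that $\mathbb E[\#\mathbf T;\#\mathbf T\in a+p\mathbb Z]=\infty$. Then Theorem 1 and Corollary 1 apply to $\mathbf T$ conditioned on having $n\in a+p\mathbb Z$ vertices, with $\rho=1$.*

*Proof.* The $Z_o(n)$ are probabilities, and they have infinite first moment. Hence $\rho=1$ and (R1) holds. For each original type, the values $y_j$ of its refinements sum to at most one. So all types are convergent, and (R3) follows from the second moments. ∎

If the mean matrix on the reachable types has spectral radius one, the hypothesis holds for at least one residue $a$. In particular it is automatic when $p=1$.

**Example.** Let type $1$ have offspring $(1,1)$, $(2)$ or $(3)$ with probabilities $1/2$, $1/4$ and $1/4$. Let each type $j\in\{2,3\}$ have offspring $(j,j)$ or none, with equal probability. For either parity of $n$ the root has level two, and by symmetry $q$ gives weight $1/2$ to each of the types $2$ and $3$.

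For $\alpha=1/2$ we have $g_t(x)=tx^{-3/2}e^{-\pi t^2/x}$. By (1), the limiting proportion of vertices of type $2$ has density proportional to
$$\int_0^\infty t^{-3/2}g_{t/2}(x)\,g_{t/2}(1-x)\,dt=c\,(x(1-x))^{-3/4}.$$
So the quenched local limit is $M\nu_2+(1-M)\nu_3$ with $M\sim\mathrm{Beta}(1/4,1/4)$. In contrast to the limits in [20], it is a genuinely random measure.

### 4.2 Offspring distributions with finite support

**Theorem 4.** *Suppose that only finitely many words have positive weight. Then the weights are regular for every residue $a$ attained by infinitely many sizes, so Theorem 1 or Theorem 2 applies. In particular, with $s_n=\sqrt n$ for a convergent root:*

1. *$\mathrm H(\mathbf T_n)/s_n$ converges in distribution to a positive finite random variable.*
2. *For each event $E\subset\mathfrak X$ determined by a ball of fixed radius, the proportion of vertices at which $E$ occurs converges in distribution to $\sum_\kappa M_\kappa\nu_\kappa(E)$.*

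*Proof.* We have $\rho>0$ because $Z_o(n)\le C^n$. A sufficiently large tree repeats a type along some path. This gives a loop that may be iterated, so $\rho<\infty$. Conditions (R2) and (R3) are trivial.

Suppose that $\sum_n nZ_o(n)\rho^n<\infty$. Then all types are convergent and $\mathbf T(o)$ has finite mean size, so its mean matrix has spectral radius less than one. As the offspring is bounded, $\#\mathbf T(o)$ has exponential moments. This contradicts the definition of $\rho$.

The two consequences follow from the continuity of the height and of $\Pi\mapsto\Pi(E)$. ∎

Giving weight one to each production of a context-free grammar, the second statement identifies the limit law of letter frequencies in uniform derivation trees, for every grammar.

**Example.** The scale may be random. Consider the following types:

- type $u$ has words $(u)$ and $\emptyset$, each of weight $1$;
- type $z$ has words $(z,z)$ and $\emptyset$, each of weight $1/2$;
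- type $v$ has words $(v,z)$ and $\emptyset$, each of weight $1$;
- the root has words $(u)$ and $(v,v)$, each of weight $1$.

The two choices at the root have generating series $x^2/(1-x)$ and $x^3/(1-x^2)$. For odd $n\ge3$, the tree is therefore a path with probability $1/2$. Otherwise it consists of two chains of level one, and its height has order $\sqrt n$.

### 4.3 Definable families of plane trees

**Corollary 2.** *Fix $\Delta\ge1$ and a monadic second-order sentence $\varphi$ about plane trees. Let $\mathbf T_n$ be uniform among the plane trees with $n$ vertices and outdegrees at most $\Delta$ that satisfy $\varphi$. There is an integer $p\ge1$ such that the conclusions of Theorem 4 hold along each residue class modulo $p$ that contains infinitely many possible sizes.*

*Proof.* The trees satisfying $\varphi$ are recognised by a deterministic bottom-up tree automaton [23]. Take its states as types, and give weight one to its transitions. Add a root type whose words are those leading to an accepting state. Determinism makes the typed trees correspond bijectively to the accepted trees, so Theorem 4 applies. ∎

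## References

1. R. Abraham, J.-F. Delmas, H. Guo. Critical multi-type Galton–Watson trees conditioned to be large. *J. Theoret. Probab.* 31 (2018).
2. L. Addario-Berry, P. Beltran, B. Stufler, P. Thévenin. Scaling limits of multitype Bienaymé trees. arXiv:2507.23241.
3. L. Addario-Berry, S. Donderwinkel. Random trees have height $O(\sqrt n)$. *Ann. Probab.* 52 (2024).
4. D. Aldous. Asymptotic fringe distributions for general families of random trees. *Ann. Appl. Probab.* 1 (1991).
5. D. Aldous. The continuum random tree III. *Ann. Probab.* 21 (1993).
6. K. B. Athreya, P. E. Ney. *Branching Processes.* Springer, 1972.
7. C. Banderier, M. Drmota. Formulae and asymptotics for coefficients of algebraic functions. *Combin. Probab. Comput.* 24 (2015).
8. F. Bassino, M. Bouvel, V. Féray, L. Gerin, M. Maazoun, A. Pierrot. Scaling limits of permutation classes with a finite specification: a dichotomy. *Adv. Math.* 405 (2022).
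9. M. Bernard, R. Stephenson. The skeleton-blocks decomposition of Bienaymé trees, and applications to their local convergence. arXiv:2609.20657.
10. N. Broutin, J.-F. Marckert. Asymptotics of trees with a prescribed degree sequence and applications. *Random Structures Algorithms* 44 (2014).
11. R. A. Doney. One-sided local large deviation and renewal theorems in the case of infinite mean. *Probab. Theory Related Fields* 107 (1997).
12. J. Foster, P. Ney. Decomposable critical multi-type branching processes. *Sankhyā Ser. A* 38 (1976).
13. B. V. Gnedenko, A. N. Kolmogorov. *Limit Distributions for Sums of Independent Random Variables.* Addison-Wesley, 1954.
14. B. Haas, R. Stephenson. Scaling limits of multi-type Markov branching trees. *Probab. Theory Related Fields* 180 (2021).
15. G. Miermont. Invariance principles for spatial multitype Galton–Watson trees. *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008).
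16. J. Pitman. *Combinatorial Stochastic Processes.* Lecture Notes in Math. 1875, Springer, 2006.
17. J. Pitman, M. Yor. The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* 25 (1997).
18. R. Poudevigne, P. Thévenin. Existence of critical tiltings and local limits of general size-conditioned Bienaymé–Galton–Watson multitype trees. arXiv:2503.11501.
19. R. Stephenson. Local convergence of large critical multi-type Galton–Watson trees and applications to random maps. *J. Theoret. Probab.* 31 (2018).
20. B. Stufler. Rerooting multi-type branching trees: the infinite spine case. *J. Theoret. Probab.* 35 (2022). arXiv:1908.04843.
21. B. Stufler. Gibbs partitions: a comprehensive phase diagram. *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024).
22. B. Stufler. Poisson–Dirichlet scaling limits of Kemp's supertrees. Preprint, 2024.
23. J. W. Thatcher, J. B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. *Math. Systems Theory* 2 (1968).
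24. V. A. Vatutin. The structure of decomposable reduced branching processes. I. Finite-dimensional distributions. *Theory Probab. Appl.* 59 (2015).
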